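\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Ft}{\mathcal{F}_t}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Homogeneous critical metrics via the bracket flow]{Homogeneous critical metrics in dimension four via the bracket flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

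\begin{document}

\begin{abstract}
We give a proof, checkable by hand, of the classification of homogeneous four-manifolds that are critical for a quadratic curvature functional.
\end{abstract}

\maketitle

\section{Introduction}

Einstein metrics are critical for every quadratic curvature functional in dimension four, but there are many other critical metrics, even among homogeneous ones. The homogeneous Bach-flat metrics were studied in \cite{AGS} and classified in \cite{CGGGV}. Brozos-V\'azquez, Caeiro-Oliveira, Garc\'ia-R\'io and V\'azquez-Lorenzo \cite{BCGV} then solved the problem for all quadratic functionals. For each type of Lie group, their proof that the list is complete rests on computer calculations of Gr\"obner bases, with up to $161$ elements. This paper proves their classification again, using a few factorizations and sign arguments instead. No result of \cite{BCGV} is assumed.

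\subsection{Critical metrics for quadratic curvature functionals}
Let $\rho$, $\Ric$ and $\tau$ be the Ricci tensor, the Ricci operator and the scalar curvature. By the Chern--Gauss--Bonnet formula, it suffices in dimension four to consider $\mathcal{S}=\int\tau^2$ and $\Ft=\int(\|\rho\|^2+t\tau^2)$, $t\in\R$. A metric is \emph{critical} if it solves the Euler--Lagrange equation \cite{Berger,Besse}. A homogeneous metric is $\mathcal{S}$-critical exactly when it is Einstein or $\tau=0$. It is $\Ft$-critical exactly when
\begin{equation}\label{EL}
\Delta\rho+2R[\rho]+2t\tau\rho=\tfrac12\En_t\,g,
\end{equation}
where $R[\rho]_{ij}=R_{ikjl}\rho^{kl}$ and $\En_t=\|\rho\|^2+t\tau^2$ is the \emph{energy}. Both conditions are invariant under homotheties. If $\tau\ne0$ and the metric is not Einstein, \eqref{EL} holds for at most one $t$.

\subsection{Homogeneous spaces}
B\'erard-Bergery \cite{BB} proved that a simply connected homogeneous four-manifold is symmetric or isometric to a Lie group with a left-invariant metric.

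\subsubsection{Symmetric spaces}\label{ss:sym}
Einstein metrics solve \eqref{EL} for all $t$, and $\En_{-1/4}=0$. Any other symmetric space is a product of two Einstein factors with constants $r_1\neq r_2$. Then $\Delta\rho=0$ and $R[\rho]=\rho^2$, so \eqref{EL} means $t\tau=-(r_1+r_2)$ and $\En_t=-4r_1r_2$. Thus $t=-\frac13$ for $\R\times N^3$ and $t=-\frac12$ for a product of surfaces, except that every $t$ works when $r_1+r_2=0$.

\subsubsection{Four-dimensional Lie groups}\label{ss:groups}
By Levi's theorem, a non-solvable four-dimensional Lie algebra $\g$ is $\mathfrak{sl}(2,\R)\oplus\R$ or $\mathfrak{su}(2)\oplus\R$. Let $\g$ be solvable with nilradical $\mathfrak n$. If $\g$ is nilpotent or $\mathfrak n=\R^3$, then $\g=\R\ltimes\R^3$. Otherwise $\mathfrak n$ is the Heisenberg algebra or $\dim\mathfrak n\le2$. In the last case $\g/\mathfrak n$ embeds in $\mathfrak{gl}(\mathfrak n)$ as an Abelian subalgebra without non-zero nilpotent elements. Hence $\mathfrak n=\R^2$, and this subalgebra is spanned by the identity and an invertible trace-free map $T$.

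\subsection{Ricci solitons}\label{ss:sol}
A metric is a \emph{Ricci soliton} if $\rho=\lambda g+\mathcal L_Xg$ for a constant $\lambda$ and a vector field $X$. A left-invariant metric on a simply connected group is an \emph{algebraic Ricci soliton} if $\Ric-\lambda\operatorname{Id}$ is a derivation, and it is then a Ricci soliton \cite{La1}. Conversely, a simply connected homogeneous four-dimensional Ricci soliton is a product of an Einstein manifold and a Euclidean space, or is isometric to an algebraic Ricci soliton on a completely solvable group \cite{AL,J1,J2,Na,PW}. These facts are needed only in Section~\ref{s:last}.

\subsection{Summary of results}

\begin{theorem}[\cite{BCGV}]\label{main}
A simply connected, non-symmetric, homogeneous four-manifold is $\Ft$-critical for some $t$ if and only if it is homothetic to a member of one of the families
\[
\text{\rm E.2--E.5},\qquad \text{\rm H.2, H.4--H.6},\qquad \text{\rm R.1--R.7}
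\]
of Theorems~\ref{th:E}, \ref{th:H} and \ref{th:R}, where $t$ and $\En_t$ are given. No member is symmetric, and no two members are homothetic.
\end{theorem}

\begin{corollary}[\cite{BCGV}]\label{cor}
A simply connected homogeneous four-manifold is $\Ft$-critical with zero energy for some $t$ if and only if it is a Ricci soliton or is homothetic to a member of {\rm R.4} or {\rm R.5}. Among the families above, the Ricci solitons are exactly {\rm H.2} and {\rm R.1--R.3}, and these are algebraic.
\end{corollary}

The families keep their numbers from \cite{BCGV}, although some are parametrized differently. The missing numbers are repetitions (see Remark~\ref{re:overlap}).

\subsection{Structure of the paper}
Section~\ref{s:eq} rewrites \eqref{EL} as a condition on one derivative of $\Ric$, so that neither the connection nor the curvature tensor has to be computed. The tools are known. They are Hamilton's evolution equation for $\Ric$ \cite{Ha}, Lauret's bracket flow \cite{La2}, and the skew-symmetric gauge terms of B\"ohm and Lafuente \cite{BL}. On almost Abelian groups the flow was written down by Arroyo \cite{Ar}, and Lauret and Will \cite{LW} studied the related critical points of $\tau^2/\|\rho\|^2$. The contribution here is the solution of the resulting equations, in Sections~\ref{s:N}--\ref{s:R}, for the four types of algebra in \S\ref{ss:groups}. Section~\ref{s:last} deals with homotheties and solitons.

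\section{The critical equation in terms of the Lie bracket}\label{s:eq}

Let $\{e_i\}$ be an orthonormal basis of $\g$, and define $H$ by $\ip HX=\tr\ad_X$. A star denotes the transpose, and scalars stand for multiples of the identity. All Ricci operators below are read off from the formula \cite[7.38]{Besse}
\begin{equation}\label{ric}
\rho(X,X)=-\tfrac12\sum_i|[X,e_i]|^2-\tfrac12\tr\ad_X^2+\tfrac14\sum_{i,j}\ip{[e_i,e_j]}X^2-\ip{[H,X]}X .
\end{equation}
Choose a skew-symmetric map $\Omega$ and a number $c$, and put $Q=\Ric+\Omega-c$. Let $g_s$ be the left-invariant metric for which $\{e^{sQ}e_i\}$ is orthonormal. A prime denotes the derivative at $s=0$ of components taken in this moving basis. Thus
\begin{equation}\label{flow}
[X,Y]'=[QX,Y]+[X,QY]-Q[X,Y],
\end{equation}
and $\Ric'$ is found by differentiating \eqref{ric} with respect to the structure constants. For real $\ell$ and $\varepsilon$, set
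\[
\FF=\Ric'+[\Omega,\Ric]+\ell\Ric-\varepsilon .
\]

\begin{lemma}\label{lem}
{\rm(i)} The metric is $\Ft$-critical if and only if $\FF=0$ for $\ell=2c+2t\tau$ and some $\varepsilon$. In that case $\En_t=2\varepsilon$.

{\rm(ii)} For any $\ell$, $\varepsilon$ and $Z\in\g$, one has $\tr(\FF\ad_Z)=\ip{\FF H}Z$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the operator of $\Delta\rho+2R[\rho]$. It is the variation of $\Ric$ in the direction $-2\rho$ \cite{Ha}. Since $\partial_sg_s=-2\rho+2cg$ at $s=0$, we get $\Ric'=\Lambda-2c\Ric+[\Ric,\Omega]$. Hence $\FF=\Lambda+(\ell-2c)\Ric-\varepsilon$. Now (i) follows from \eqref{EL} and $\tr\Lambda=2\|\rho\|^2$.

The gradient of $\mathcal F_0$ is divergence-free, and so is $\rho$ because $\tau$ is constant. Thus $\operatorname{div}\FF=0$. On the other hand, $\sum\nabla_{e_i}e_i=H$, $\nabla_{e_i}Z=\nabla_Ze_i-[Z,e_i]$, and $\nabla_Z$ is skew-symmetric. These give $(\operatorname{div}\FF)(Z)=\tr(\FF\ad_Z)-\ip{\FF H}Z$.
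\end{proof}

When $\tau\neq0$ we may therefore treat $\ell$ as a free unknown and recover $t=(\ell-2c)/2\tau$ at the end. We choose $\Omega$ so that $Q$ preserves given ideals, which keeps the bracket in the same normal form. For a single ideal $\mathfrak i$, write on $\mathfrak i\oplus\mathfrak i^\perp$
\[
\Ric=\begin{pmatrix}P_1&\Xi\\ \Xi^*&P_2\end{pmatrix},\qquad Q=\begin{pmatrix}P_1&2\Xi\\ 0&P_2\end{pmatrix}-c .
\]
Then $\FF=0$ splits into a first, a mixed and a last block:
\begin{equation}\label{blocks}
\begin{gathered}
P_1'+2\Xi\Xi^*+\ell P_1=\varepsilon,\qquad \Xi'+\Xi P_2-P_1\Xi+\ell\Xi=0,\\
P_2'-2\Xi^*\Xi+\ell P_2=\varepsilon .
\end{gathered}
\end{equation}

We identify Euclidean planes with $\C$. The trace-free symmetric maps are then $\hat w:X\mapsto w\bar X$, and
\[
[ik,\hat w]=\widehat{2ikw},\qquad [\hat w,\hat z]=2i\Im(w\bar z),\qquad uv^*+vu^*=\ip uv+\widehat{uv}.
\]
For a trace-free map $T=ik+\hat w$ we always write
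\[
w=x+iy,\qquad W=|w|^2,\qquad L=\ell-8k^2 .
\]
The following computation is used twice. Suppose that $T'=[T,\hat\omega]$, where $\omega=(2ik-h)w+\delta$ with $h,\delta$ real. Then $w'=2ik\omega$ and $k'=-4kW+2\delta y$, so that
\begin{gather}
W'=-8k^2W+4\delta ky,\label{Wp}\\
\begin{split}
2ik'w+(2ik-h)(w'+\ell w)={}&w\big[(2ik-h)L+2ik(h^2+4k^2-4W)\big]\\
&+\delta\big[4iyw+2ik(2ik-h)\big].
\end{split}\label{wp}
\end{gather}

\begin{remark}\label{re:mod}
Let $\g=\R e_4\ltimes\mathfrak n$ be an orthogonal sum, and put $A=\ad_{e_4}|_{\mathfrak n}$. The metric is $du^2+g_u$, where $g_u$ is left-invariant and equals $\ip{e^{-uA}\cdot}{e^{-uA}\cdot}$ on $\mathfrak n$. It does not change if we subtract from $A$ a skew-symmetric derivation that commutes with $A$.
\end{remark}

\section{Critical metrics on $\widetilde{SL}(2,\R)\times\R$ and $SU(2)\times\R$}\label{s:N}

Let $e_4$ span the center. As in \cite{Mi}, the bracket on $e_4^\perp=\R^3$ is
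\[
[X,Y]=N(X\times Y)+\ip f{X\times Y}e_4,\qquad N=\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3),\quad \det N\ne0 .
\]
Put $F=|f|^2$, $s=\tr N$ and $\mu_i=s-2\lambda_i$. For the ideal $\R e_4$,
\[
P_1=\tfrac12F,\qquad \Xi^*=\tfrac12Nf,\qquad P_2=N^2-\tfrac12\tr N^2+\operatorname{adj}N+\tfrac12(ff^*-F).
\]
If $\{i,j,k\}=\{1,2,3\}$, the diagonal entries of $P_2$ are $r_i+\frac12(f_i^2-F)$, where
\[
r_i=\tfrac12\mu_j\mu_k,\qquad r_j+r_k=\lambda_i\mu_i,\qquad r_j-r_k=(\lambda_j-\lambda_k)\mu_i .
\]
In particular $\tau=0$ exactly when $F=2\sum r_i$.

\begin{theorem}\label{th:N}
The only $\Ft$-critical left-invariant metrics on these groups are the metrics on $SU(2)\times\R$ that are homothetic to $\mathbb S^3\times\R$.
\end{theorem}

\begin{proof}
Take $c=0$ and put $M=\tr P_2-P_2-P_1$. By \eqref{flow},
\[
N'=(\tr P_2)N-P_2N-NP_2,\qquad f'=(M-N^2)f .
\]
In particular $\lambda_i':=N_{ii}'=(r_j+r_k-r_i-f_i^2)\lambda_i$. The mixed block of \eqref{blocks} is $N(f'+Mf+\ell f)=0$. Since $(Mf)_i=(\lambda_i\mu_i-\frac32F)f_i$, this gives
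\begin{equation}\label{N1}
2f'=-(N^2+\ell)f,\qquad f_i\,(\ell-3F+2s\lambda_i-5\lambda_i^2)=0 .
\end{equation}
The first block now says $\varepsilon=0$. Adding the $j$th and $k$th diagonal entries of the last block, we get
\begin{equation}\label{N2}
(\lambda_i\mu_i)'+\ell\lambda_i\mu_i+\lambda_i^2f_i^2=0,\qquad i=1,2,3 .
\end{equation}

\subsection{Case $f=0$}
Here $r_i'=-\ell r_i$. If $\mu_1=0$, then $r_2=r_3=0$ and $r_1\mu_3\neq0$, so $r_2'=\frac12\mu_1'\mu_3=\lambda_1r_1\mu_3\neq0$, a contradiction. Hence no $\mu_i$ vanishes, and $\mu_j'/\mu_j+\mu_k'/\mu_k=-\ell$. It follows that $\mu_i'=-\frac\ell2\mu_i$ and $\lambda_i'=-\frac\ell2\lambda_i$. So the $r_i$ are equal, and then so are the $\lambda_i$. This is $\mathbb S^3\times\R$.

\subsection{Case in which $f\neq0$ is an eigenvector of $N$}
Assume $f=f_1e_1$ and rescale so that $\lambda_1=1$. With $p=\lambda_2+\lambda_3$ and $d=\lambda_2-\lambda_3$, we have $\mu_1=p-1$, $r_1=\frac12(1-d^2)$, $\ell=3F+3-2p$ and
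\[
\lambda_1'=\mu_1-r_1-F,\qquad p'=r_1p-d^2\mu_1,\qquad d'=d(r_1-p\mu_1).
\]
Equations \eqref{N2} say that $r_1'+\ell r_1=\frac12F$, $(\lambda_1\mu_1)'+\ell\mu_1=-F$ and $(d\mu_1)'+\ell d\mu_1=0$. After $d$ times the second is subtracted from the third, they become
\begin{gather*}
d^2(2p^2+d^2-3-3F)=0,\qquad p(2+2F-p-d^2)=0,\\
d\big[(p-1)(2+F-p^2-d^2)-F\big]=0 .
\end{gather*}
If $d\ne0$, eliminating $d^2$ leaves
\[
p\big[(p-1)(2p+1)-F\big]=0,\qquad (p-1)^2(p+1)=(2p-1)F .
\]
The value $p=0$ gives $F=-1$. So $F=(p-1)(2p+1)$, whence $p^2-1=4p^2-1$ and $p=0$ again. Therefore $d=0$ and $\lambda_2=\lambda_3=1+F$. The orthonormal basis $(e_1+f_1e_4)/\sqrt{1+F}$, $e_2$, $e_3$ of $[\g,\g]$ then has all three Milnor constants equal to $\sqrt{1+F}$. Thus $[\g,\g]$ is $\mathfrak{su}(2)$ with a bi-invariant metric, and Remark~\ref{re:mod} gives $\mathbb S^3\times\R$.

\subsection{Case in which $f$ is not an eigenvector of $N$}
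By \eqref{N1}, $f$ lies in the sum of two eigenspaces, whose eigenvalues add up to $\frac25s$. So we may assume $f_3=0$, $\lambda_{1,2}=1\pm d$ with $d\neq0$, and $\lambda_3=3$. Then
\[
\ell=3F-5+5d^2,\qquad r_3=\tfrac92-2d^2,\qquad \lambda_{1,2}'/\lambda_{1,2}=r_3\pm2d-f_{1,2}^2 .
\]
Divided by $\lambda_i$, equation \eqref{N2} reads $(s-4\lambda_i)\lambda_i'/\lambda_i+s'+\ell\mu_i+\lambda_if_i^2=0$. Subtracting the equations for $i=1$ and $i=2$ gives the contradiction
\[
0=d\,(4-8r_3-4\ell+5F)=-d\,(12+4d^2+7F).\qedhere
\]
\end{proof}

\section{Critical metrics on $\R\ltimes E(1,1)$ and $\R\ltimes\widetilde E(2)$}\label{s:E}

Suppose that the nilradical is $\R^2=\C$, and let $\mathfrak a=\operatorname{span}\{e_3,e_4\}$ be its orthogonal complement. By \S\ref{ss:groups},
\[
[Z,X]=\ip\theta ZX+\ip\psi ZTX\quad(Z\in\mathfrak a,\ X\in\C),\qquad [e_4,e_3]=v\in\C,
\]
where $\theta,\psi\in\mathfrak a$ are independent and $T=ik+\hat w$ has $k^2\neq W$. Let $J$ be the rotation of $\mathfrak a$ with $Je_3=e_4$. For the ideal $\C$ we have $P_1=r+\hat\omega$ and
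\begin{gather*}
r=\tfrac14|v|^2-2|\theta|^2,\qquad \omega=\big(2ik|\psi|^2-2\ip\theta\psi\big)w+\tfrac14v^2,\\
P_2=-2\theta\theta^*-2W\psi\psi^*-\tfrac12|v|^2,\qquad \Xi=-\tfrac12\big(3v\theta^*+(T^*v)\psi^*\big)J .
\end{gather*}
At $s=0$ we normalize $\psi=e_3$, $\theta=\sigma e_3+\beta e_4$ with $\beta>0$, and $v\geq0$. Put $b=|\theta|$ and $V=v^2$. Then $\tau=-\frac12(12b^2+4W+V)<0$.

If $v=0$, the metric is $|dZ|^2+|e^{-\ad_Z}dX|^2$. This is $\R\times\mathbb H^3$ when $w=0$, and a product of two hyperbolic planes when $k=0$ and $b^2=W$.

\begin{theorem}\label{th:E}
A non-symmetric metric of this type is $\Ft$-critical if and only if, up to scaling and a change of orthonormal basis, it is one of the following. In {\rm E.2--E.4}, $b>0$ and
\[
[e_3,e_1]=e_2,\quad [e_3,e_2]=-\lambda e_1,\quad [e_4,e_1]=be_1,\quad [e_4,e_2]=be_2,\quad [e_4,e_3]=ve_1 .
\]
\begin{itemize}
\item[E.2] $v=0$, $0<|\lambda|<1$ and $4b^4-(3\lambda^2-2\lambda+3)b^2-\lambda(1-\lambda)^2=0$. Here $t=-\frac{3\lambda^2-2\lambda+3}{12b^2+(1-\lambda)^2}$ and $\En_t=4\lambda(1-\lambda)^2$.
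\item[E.3] $\lambda=b=1$ and $v>0$. Here $t=-\frac{3v^2+4}{v^2+12}$ and $\En_t=-5v^2$.
\item[E.4] $0<\lambda<1$, $v=\sqrt{1-\lambda^2}$ and $2b^4-(5\lambda^2-\lambda-2)b^2+\lambda(\lambda-1)=0$. Here $t=-\frac{3b^2-2\lambda+3}{12b^2-2\lambda+2}$ and $\En_t=(\lambda-1)(3(\lambda+3)b^2-2\lambda)<0$.
\item[E.5] $[e_3,e_1]=(\sigma+1)e_1$, $[e_3,e_2]=(\sigma-1)e_2$, $[e_4,e_1]=\beta e_1$, $[e_4,e_2]=\beta e_2$, with $\sigma\geq0$, $\beta>0$ and $b^2=\sigma^2+\beta^2\neq1$. Here $t=-\frac{b^2+1}{3b^2+1}$ and $\En_t=-16\beta^2$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $c=-2b^2-2W-\frac12V$, so that $\tr P_2-c=-\frac12V$. By \eqref{flow}, $T'=[T,\hat\omega]$,
\[
\theta'=(P_2-c)\theta=2W\beta e_4,\qquad \psi'=(P_2-c)\psi=2\beta(\beta e_3-\sigma e_4),
\]
and $v'=\nu v$ with $\nu=-\frac12V-r-\omega-\chi$. Here $\chi v=(3b^2+3\sigma T+\sigma T^*+TT^*)v$, that is,
\[
\chi=3b^2+k^2+W+2ik\sigma+(4\sigma+2ik)w .
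\]
It follows that $\ip\theta\psi'=0$, $(|\psi|^2)'=4\beta^2$, $(b^2)'=4W\beta^2$ and
\[
(\theta\theta^*+W\psi\psi^*)'=W'\psi\psi^*+4W\beta^2 .
\]
Formulas \eqref{Wp} and \eqref{wp} apply with $h=2\sigma$ and $\delta=\frac14V$.

\emph{The mixed block.} We have $P_2J+JP_2=(\tr P_2)J$ and $(T^*)'=[P_1,T^*]$. So this block is the map $\Xi$ with $v$ replaced by $(\nu-\frac12V-r-\omega+\ell)v$. It vanishes if $v=0$. If $v\neq0$, it vanishes exactly when $2\nu+\ell=-\chi$, that is, $\ell=V+2r+2\omega+\chi$. Taking real and imaginary parts,
\begin{equation}\label{E1}
\ell-2V=k^2+W-6ky-b^2,\qquad k(\sigma+3x)=0\qquad(v\neq0).
\end{equation}
From now on $\nu$ and \eqref{E1} are used only after multiplication by $V$, so the next formulas also hold for $v=0$. Put $u=w-ik$, so that $T^*v=uv$.

\emph{The last block.} Identify $\mathfrak a$ with $\C$ by $e_3=1$, $e_4=i$. The trace-free part is $-W'-\ell(\theta^2+W)+\frac V4(9\theta^2+6x\theta+|u|^2)=0$, or
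\[
(9V-4\ell)\theta^2+6xV\theta+V(k^2+W-6ky)-4LW=0 .
\]
The coefficients are real and $\theta$ is not, so the polynomial is a multiple of $\theta^2-2\sigma\theta+b^2$. In view of \eqref{E1}, this means
\begin{equation}\label{E2}
3xV=\sigma(4\ell-9V),\qquad (\ell-2V)(V+4b^2)=4LW .
\end{equation}

\emph{The first block.} The trace-free part is $\omega'+\ell\omega+\frac V4(9b^2+6\sigma u+u^2)=0$. Here $\omega'+\ell\omega$ is the sum of \eqref{wp}, $8ik\beta^2w$ and $-\frac V4\chi$. Using $w^2-W=2iyw$, we get
\begin{multline}\label{E3}
w\big[(2ik-2\sigma)L+8ik(b^2+k^2-W)\big]\\
+\tfrac V4\big[6b^2-6k^2-12ik\sigma+(2\sigma-4ik+6iy)w\big]=0 .
\end{multline}
The scalar part, $r'+\ell r+\frac V4(9b^2+6\sigma x+|u|^2)=\varepsilon$, determines $\varepsilon$.

Once all this holds, $\FF$ is zero on $\C$ and scalar on $\mathfrak a$. Lemma~\ref{lem}(ii) with $Z=H=2\theta$ shows that this scalar is zero too. Hence \eqref{E1}--\eqref{E3} are necessary and sufficient, and
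\[
t=-\frac{\ell+4b^2+4W+V}{12b^2+4W+V},\qquad \En_t=V(3b^2+\sigma x)-16W\beta^2-4\ell b^2 .
\]
The sign of $k$ can be changed by reversing $\psi$ and $T$. If $\sigma=x=0$ and $k,y>0$, we scale so that $k=\frac12(1+\lambda)$ and $y=\frac12(1-\lambda)$ with $0<|\lambda|<1$. This gives the brackets in the statement.

\subsection{Case $v=0$}
We may assume $w\ne0$. If $k=0$, then $\ell=0$ is a solution, and normalizing $w=1$ gives E.5. If $k\neq0$, then \eqref{E2} forces $\ell\neq0$ and $\sigma=0$, and \eqref{E3} gives $\ell=4(k^2+W-b^2)$. What remains is
\[
(k^2+W-b^2)(W-b^2)=2k^2W .
\]
Rotating $\C$ so that $w=iy$ with $y>0$, we obtain E.2.

\subsection{Case $v\neq0$, $k=0$}
Substituting \eqref{E1} in the second equation of \eqref{E2} gives $4(W-b^2)^2+V(7W+b^2)=0$, which is impossible.

\subsection{Case $v\neq0$, $k\neq0$, $\sigma\neq0$}
Here $\sigma=-3x$, so \eqref{E2} gives $\ell=2V$ and then $L=0$. Thus $V=4k^2$ and $b^2=k^2+W-6ky$. The imaginary part of \eqref{E3} becomes $48k^2x(k-y)=0$. Hence $b^2=x^2-4k^2<\sigma^2$, which is impossible.

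\subsection{Case $v\neq0$, $k\neq0$, $\sigma=0$}
Now $x=0$, and we take $k>0$. With $\ell$ from \eqref{E1}, equation \eqref{E3} factors as
\[
(V-4ky)\big((k+y)^2-b^2\big)=0 .
\]
If $b^2=(k+y)^2$, then $\ell=2V-8ky$, and \eqref{E2} reads $y(k+y)(V+4k^2)=0$. So $y=0$, which is E.3.

If $V=4ky$, then $y>0$. After scaling, $V=1-\lambda^2$ and $\ell=1-b^2$, and \eqref{E2} is the quartic in E.4. With $q=\lambda^2-\lambda$, this quartic is
\[
(2b^4-2qb^2+q)+(1+\lambda)(2-3\lambda)b^2 .
\]
For $-1<\lambda<0$ we have $0<q<2$, and both terms are positive. For $0<\lambda<1$ there is one positive root $b^2$. It exceeds $\lambda/4$, where the value is $-\frac\lambda8(10\lambda^2-11\lambda+4)<0$. Therefore $\En_t<0$.
\end{proof}

\section{Critical metrics on $\R\ltimes\mathcal H^3$}\label{s:H}

Suppose that the nilradical is the Heisenberg algebra $\C\oplus\R e_3$. For $X,Y\in\C$,
\[
[X,Y]=\gamma\ip{iX}Ye_3,\qquad [e_4,X]=(a+T)X+\ip vXe_3,\qquad [e_4,e_3]=2ae_3 ,
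\]
with $\gamma\neq0$ and $T=ik+\hat w$. Since $\ad_{e_4}$ is not nilpotent, $a\neq0$ or $k^2\ne W$. The $\C$-block of $\Ric$ is $r+\hat\omega$. The remaining components are $\rho(X,e_3)=\ip\xi X$, $\rho(X,e_4)=\ip\eta X$, $\rho(e_3,e_4)=0$ and $r_j=\rho(e_j,e_j)$ for $j=3,4$. With $G=\gamma^2$ and $V=|v|^2$,
\begin{gather*}
r=-\tfrac12G-\tfrac14V-4a^2,\qquad r_3=\tfrac12G+\tfrac12V-8a^2,\qquad r_4=-6a^2-2W-\tfrac12V,\\
\omega=(2ik-4a)w-\tfrac14v^2,\qquad \xi=\tfrac12(T-5a)v,\qquad \eta=\tfrac12i\gamma v .
\end{gather*}
Thus $\tau=-\frac12(G+V+44a^2+4W)<0$.

\begin{theorem}\label{th:H}
A non-symmetric metric of this type is $\Ft$-critical if and only if it is homothetic to the product $\R\times\mathcal H^3$, which is {\rm R.1} below, or to one given by
\[
[e_1,e_2]=e_3,\qquad \ad_{e_4}=\begin{pmatrix}a+w&-k&0\\ k&a-w&0\\ v&0&2a\end{pmatrix},
\]
with real parameters as follows.
\begin{itemize}
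\item[H.2] $k=v=0$, $a\geq0$, $w>0$ and $12a^2+4w^2=3$. Here $t=-\frac3{32a^2+4}$ and $\En_t=0$.
\item[H.4] $k=v=w=0$ and $0<a\neq\frac12$. Here $t=-\frac{3(4a^2+1)}{44a^2+1}$ and $\En_t=-36a^2$.
\item[H.5] $v=0$, $k\in(0,\frac12)\cup(\sqrt{7/8},\infty)$ and $a,w>0$, where $a^2=\frac{3(4k^2-1)}{4(8k^2-7)}$ and $w^2=4a^2+k^2$. Here $t=-\frac{3(32k^4-7)}{4(8k^4+40k^2-13)}$ and $\En_t=-96a^2k^2$.
\item[H.6] $k=0$, $w=na$ with $-\frac17<n<0$, and $a,v>0$, where
\[
a^2=\frac{5(7n+1)}{4(5-n)(3n+1)},\qquad v^2=\frac{n(5n^2+2n+9)}{(n-5)(3n+1)} .
\]
Here $t=-\frac{3+3v^2+9a^2+2aw+5w^2}{1+v^2+44a^2+4w^2}$ and $\En_t=-\frac{a^2(n+3)(5n^2+2n+9)}{3n+1}$.
\end{itemize}
\end{theorem}

\begin{proof}
Rotate $\C$ so that $v\geq0$. Take $c=r_4$ and
\[
\Omega e_3=-\xi,\qquad \Omega e_4=\eta,\qquad \Omega X=\ip\xi Xe_3-\ip\eta Xe_4 .
\]
Then $Q$ preserves $\R e_3$ and the nilradical. Write $\xi=\frac12\zeta v$, where $\zeta=w-5a+ik$. By \eqref{flow},
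\[
a'=0,\qquad T'=[T,\hat\omega],\qquad \gamma'=(2r-r_3-r_4)\gamma,\qquad v'=\nu v,
\]
where $\nu=r+\omega-r_3-G+\chi$ and
\[
\chi=(a+ik)\zeta-w\bar\zeta=-5a^2-k^2-W-4iak+(6a+2ik)w .
\]
Formulas \eqref{Wp} and \eqref{wp} apply with $h=4a$ and $\delta=-\frac14V$. Put
\[
Y=\ell-3G-2V,\qquad M=k^2+W-5ax+6ky,\qquad \Theta=4a^2+k^2-W .
\]

\emph{The off-diagonal components.} The component $\FF(e_3,e_4)$ vanishes identically. The component $\FF(\C,e_4)$ is the vector
\[
\eta'+(r_4-r+\ell)\eta-\omega\bar\eta=(\nu+r+\omega-r_3+\ell)\eta .
\]
If $v\neq0$, it vanishes exactly when $2\nu+G+\ell=\chi$, that is,
\begin{equation}\label{H1}
Y=k^2+W-3a^2+2ax+6ky,\qquad 3kx=a(2k+y)\qquad(v\neq0).
\end{equation}
Once it vanishes, Lemma~\ref{lem}(ii) with $Z\in\C$ gives $\FF(\C,e_3)=0$.

\emph{The diagonal components.} Since $\Re\chi+|\zeta|^2=4a(5a-x)$, these amount to
\begin{align*}
\varepsilon&=r_4'+\ell r_4-2|\eta|^2=-6a^2\ell-2LW+\tfrac12V(4ky-\Re\chi),\\
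2\varepsilon&=(r+r_3)'+\ell(r+r_3)+|\xi|^2+|\eta|^2=-12a^2\ell+Va(5a-x),\\
\varepsilon&=r_3'+\ell r_3+2|\xi|^2=\tfrac12G(Y+12a^2+4W)-8a^2\ell+2Va(5a-x).
\end{align*}
Eliminating $\varepsilon$ leaves
\begin{gather}
4LW=VM,\label{H2}\\
G(Y+12a^2+4W)+3Va(5a-x)=4a^2\ell .\label{H3}
\end{gather}

\emph{The trace-free part of the $\C$-block.} This is $\omega'+\ell\omega+\eta^2-\xi^2=0$, which says that \eqref{wp} equals $\frac V4(\chi+\zeta^2)$. Explicitly,
\begin{equation}\label{H4}
w\big[(2ik-4a)L+8ik\Theta\big]=\tfrac V4\big[20a^2-6k^2-22iak+(4ik-4a+6iy)w\big].
\end{equation}
So \eqref{H1}--\eqref{H4} are necessary and sufficient, and
\[
t=-\frac{\ell+12a^2+4W+V}{G+44a^2+4W+V},\qquad \En_t=Va(5a-x)-12a^2\ell .
\]
Multiply \eqref{H4} by $4\bar w$, take imaginary parts and subtract $2k$ times \eqref{H2}. This gives
\[
32kW\Theta=V\big[(6y+2k)(W-k^2)-20a^2y-12akx\big].
\]
By \eqref{H1} we may replace $12akx$ with $4a^2(2k+y)$, and the equation factors:
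\begin{equation}\label{H5}
\Theta\,\big[16kW+(3y+k)V\big]=0 .
\end{equation}
Reflections allow us to assume $a,k\geq0$.

\subsection{Case $v=0$}
Scale so that $G=1$. If $w=0$, then \eqref{H3} is $(1-4a^2)(\ell-3)=0$, and Remark~\ref{re:mod} removes $k$. We obtain $\R\times\mathcal H^3$ for $a=0$, the complex hyperbolic plane for $a=\frac12$, and H.4 otherwise.

If $w\neq0$, rotate so that $w>0$. Then \eqref{H2} and \eqref{H4} say $L=0$ and $k\Theta=0$. For $k=0$, equation \eqref{H3} gives H.2. For $k\neq0$ it gives $4a^2(8k^2-7)=3(4k^2-1)$. Here $a\neq0$, since otherwise $W=k^2$. This is H.5.

\subsection{Case $v\neq0$, $k=0$}
If $y\neq0$, then $a=0$ by \eqref{H1}, and \eqref{H5} fails. So $y=0$. Equations \eqref{H2} and \eqref{H4} then reduce to $4\ell x=V(x-5a)$. If $a=0$, then \eqref{H1} and \eqref{H3} give $x=0$, which is excluded. So $x=na$ with $n\neq0$. For $G=1$, the system is
\begin{gather*}
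4n\ell=V(n-5),\qquad 5n^2+2n+9+3V(5-n)=4\ell,\\
a^2(1-n)(n+3)=3+2V-\ell .
\end{gather*}
The first two equations give $V$ as in H.6, and $V>0$ means $-\frac13<n<0$ or $n>5$. The third then becomes
\[
a^2(1-n)(n+3)=\frac{5(1-n)(n+3)(7n+1)}{4(5-n)(3n+1)} .
\]
So $a^2$ is as in H.6, and it is positive exactly for $-\frac17<n<0$.

\subsection{Case $v\neq0$, $k\neq0$}
We show that there is no solution. By \eqref{H1} we can write $y=mk$ and $x=na$ with $m=3n-2$. Then $W=a^2n^2+k^2m^2$ and
\begin{align*}
Y&=a^2(n-1)(n+3)+k^2(m^2+6m+1),\\
M&=a^2n(n-5)+k^2(m^2+6m+1),\\
Y+12a^2+4W&=a^2(5n^2+2n+9)+k^2(m+1)(5m+1).
\end{align*}
Equation \eqref{H5} says that $\Theta=0$ or $16W=(5-9n)V$.

If $a=0$, then $m^2\neq1$, so $\Theta\neq0$. Equation \eqref{H3} gives $m=-\frac15$. Then $5-9n<0$, a contradiction. So $a\neq0$, and hence $W>0$. If $n\geq1$, then $m\geq1$, so $Y\geq8k^2$ and $M\leq8W$. The first inequality gives $L>2V$, and the second gives $L\le2V$ by \eqref{H2}. Therefore $n<1$.

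\subsubsection{Case $\Theta=0$}
This means $a^2(4-n^2)=3k^2(1-n)(1-3n)$. So $n<\frac13$, and for some $q>0$ we have $a^2=3q(1-n)(1-3n)$ and $k^2=q(4-n^2)$. It follows that
\[
Y=q(-5n^2+66n-37)<0,\qquad Y+4W=9q(1-3n)(3-5n)>0 .
\]
This contradicts \eqref{H3}, which can be written as $G(Y+4W)+a^2(7-3n)V=4a^2Y$.

\subsubsection{Case $16W=eV$, where $e=5-9n=-(3m+1)$}
Here $e>0$, and $eL=4M$ by \eqref{H2}. Multiplying $3G=L-2V-(Y-8k^2)$ by $e/3$, we find
\[
eG=a^2(3n^3-5n^2-19n+5)+k^2(m-1)^3 .
\]
Both coefficients are negative for $\frac13\le n<1$. Hence $n<\frac13$ and $m<-1$. The coefficient of $G$ in \eqref{H3} then exceeds $4a^2$, so $4G+3(5-n)V<4\ell$. Multiplying by $e/4$ gives
\begin{align*}
0&>eG+12(5-n)W-4M-8ek^2\\
&=a^2(-9n^3+51n^2+n+5)+k^2(-3m^3+45m^2+3m+3).
\end{align*}
Both brackets are positive for $n<\frac13$ and $m<-1$, a contradiction.
\end{proof}

\section{Critical metrics on $\R\ltimes\R^3$}\label{s:R}

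Let $A=\ad_{e_4}|_{\R^3}=S+K$, with $S$ symmetric and $K$ skew-symmetric. Put $h=\tr S$, $S_0=S-\frac h3$ and $D=[K,\cdot\,]$. For the ideal $\R^3$,
\[
P_1=(D-h)S,\qquad \Xi=0,\qquad P_2=-|S|^2 .
\]
Thus $\tau=-|S|^2-h^2$, which vanishes only for the flat metrics $S=0$.

\begin{theorem}\label{th:R}
A non-symmetric left-invariant metric on $\R\ltimes\R^3$ is $\Ft$-critical if and only if it is homothetic to one with
\begin{equation}\label{A}
A=\begin{pmatrix}s_1&0&-n_1\\ 0&s_2&-n_2\\ n_1&n_2&s_3\end{pmatrix},\qquad n_1,n_2\geq0,
\end{equation}
where $s=(s_1,s_2,s_3)$ and $n=(n_1,n_2)$ are as follows. The energy is zero in {\rm R.1--R.5}.
\begin{itemize}
\item[R.1] $s=(0,-1,1)$ and $n=(0,1)$. Here $t=-3$.
\item[R.2] $s=(1,-1,0)$ and $n_1=n_2=1/\sqrt2$. Here $t=-\frac32$.
\item[R.3] $s=(1,f,p)$ and $n=0$, where $-1\le f\le p\le1$, $p\geq0$ if $f=-1$, and $(f,p)\neq(0,0),(0,1),(1,1)$. Here $t=-\frac{1+f^2+p^2}{2(1+f^2+p^2+f+p+fp)}$.
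\item[R.4] $s=(1,-\frac12-\kappa,-\frac12+\kappa)$ with $\kappa>\frac{\sqrt3}2$, $n_1=0$ and $n_2^2=\frac{\kappa^2(4\kappa^2+3)}{4\kappa^2-3}$. Here $t=-\frac{48\kappa^4-9}{16\kappa^4-9}$.
\item[R.5] $s=(1,-1-p,p)$ with $p\in(p_0,-1)\cup(\frac{1-\sqrt{21}}{10},0)$, where $p_0$ is the real root of $8p^3+15p^2+3p+1$, and
\begin{equation}\label{R5}
\begin{split}
(p+2)(5p^2-p-1)\,n_1^2&=-(2p+1)(8p^3+15p^2+3p+1),\\
(p+2)(5p^2-p-1)\,n_2^2&=(p^2-1)(5p^3+12p^2+1).
\end{split}
\end{equation}
Here $t=-\frac{30p^4-3p^2-6p-3}{2(p^2+p+1)(5p^2-p-1)}$.
\item[R.6] $s=(\frac13,\frac13+w,\frac13-w)$ and $n=(0,k)$, where $k>0$ and $w=\sqrt{k^2+\frac14}$. Here $t=-\frac{36k^2+5}{12k^2+11}$ and $\En_t=-\frac{16}3k^2$.
\item[R.7] $s=(\frac13+u,\frac13-u,\frac13)$ and $n_1=n_2=k/\sqrt2$, where $k>0$ and $u=\sqrt{k^2+1}$. Here $t=-\frac{9k^2+7}{6k^2+10}$ and $\En_t=-\frac43k^2$.
\end{itemize}
\end{theorem}

\begin{proof}
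Take $c=P_2$. Then $A'=[A,P_1]$, that is, $S'=DP_1$ and $K'=-[DS,S]$. Hence
\[
P_1'=(D-h)DP_1-[[DS,S],S],\qquad P_2'=2|DS|^2 .
\]
The trace of the first block gives $3\varepsilon=-\ell h^2$, and \eqref{blocks} becomes
\begin{equation}\label{R1}
\ell|S_0|^2=2|DS|^2,\qquad (D-h)(D^2-hD+\ell)S_0=[[DS,S],S].
\end{equation}
For a solution, $t=-\frac{\ell+2|S|^2}{2(|S|^2+h^2)}$ and $\En_t=-\frac23\ell h^2$.

If $DS=0$, then $\ell=0$ is a solution, and Remark~\ref{re:mod} removes $K$. Scaling an eigenvalue of largest modulus to $1$, we obtain R.3. The three excluded pairs are $\R^2\times\mathbb H^2$, $\R\times\mathbb H^3$ and $\mathbb H^4$.

Assume from now on that $DS\neq0$, so that $\ell>0$. We diagonalize $K$ rather than $S$. Write $\R^3=\C\oplus\R$, where $\R$ is the axis of $K$, and
\[
K=\begin{pmatrix}ik&0\\0&0\end{pmatrix},\qquad S_0=\begin{pmatrix}\hat w-\frac12\sigma&u\\ u^*&\sigma\end{pmatrix},\qquad k>0,\quad U=|u|^2 .
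\]
Then $D$ multiplies $\sigma$, $u$, $w$ by $0$, $ik$, $2ik$ respectively, and
\[
[DS,S]=\begin{pmatrix}ik(U+4W)&z\\ -z^*&0\end{pmatrix},\qquad z=3ik\big(w\bar u+\tfrac12\sigma u\big).
\]
The second equation in \eqref{R1} is therefore
\begin{equation}\label{R2}
\begin{split}
-h\ell\sigma&=6k\Im(w\bar u^2),\\
\big[h(2k^2-\ell)+ik(h^2+\ell-k^2)\big]u&=ik\big[(U+7W+\tfrac94\sigma^2)u+6\sigma w\bar u\big],\\
\big[h(8k^2-\ell)+2ik(h^2+\ell-4k^2)\big]w&=ik\big[(5U+8W)w+\tfrac32\sigma u^2\big].
\end{split}
\end{equation}

\subsection{Case $h\neq0$}
Scale so that $h=1$. Multiply the last two lines of \eqref{R2} by $\bar u$ and $\bar w$, take real parts, and use the first line. We get
\[
(2k^2-\ell)U=\ell\sigma^2,\qquad (8k^2-\ell)W=-\tfrac14\ell\sigma^2 .
\]
If $\sigma\neq0$, then $8k^2<\ell<2k^2$, which is absurd. So $\sigma=0$, and exactly one of $u$, $w$ is non-zero. If $u=0$, the system \eqref{R1} reduces to $\ell=8k^2$ and $W=k^2+\frac14$. If $w=0$, it reduces to $\ell=2k^2$ and $U=k^2+1$. In an eigenbasis of $S$ these are R.6 and R.7.

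\subsection{Case $h=0$}
The first line of \eqref{R2} lets us rotate $\C$ so that both $u$ and $w$ are real. Then $S$ has an eigenvector orthogonal to the axis of $K$. So $A$ has the form \eqref{A} in a suitable basis.

Put $d_i=s_i-s_3$ and $m=(d_1n_1,d_2n_2)$, and write $X\odot Y=XY^*+YX^*$. Then
\begin{gather*}
DS=e_3\odot m,\qquad D^2S=\ip nm\,e_3\odot e_3-n\odot m,\\
D^3S=-e_3\odot\big(|n|^2m+3\ip nmn\big),\qquad [[DS,S],S]=e_3\odot(d_1^3n_1,d_2^3n_2).
\end{gather*}
Thus \eqref{R1} is equivalent to
\begin{equation}\label{R3}
\ell|S|^2=4|m|^2,\qquad n_i\big[d_i^3+(|n|^2-\ell)d_i+3\ip nm\big]=0\quad(i=1,2).
\end{equation}
If $d_1=d_2$, a rotation makes $n_1=0$. So there are two cases.

\subsubsection{Case $n_1=0$}
Write $s_{2,3}=-\frac12s_1\mp\kappa$; we may assume $\kappa>0$. Then \eqref{R3} says
\[
\ell=4(\kappa^2+n_2^2),\qquad n_2^2(4\kappa^2-3s_1^2)=\kappa^2(4\kappa^2+3s_1^2).
\]
This is R.1 if $s_1=0$. Otherwise we scale to $s_1=1$ and obtain R.4.

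\subsubsection{Case $n_1n_2\neq0$, $d_1\neq d_2$}
Now $d_1$ and $d_2$ are roots of the cubic in \eqref{R3}, whose third root is $-d_1-d_2$. Hence
\[
\ell=|n|^2+d_1^2+d_1d_2+d_2^2,\qquad 3\ip nm=d_1d_2(d_1+d_2).
\]
Order the basis so that $|s_1|\geq|s_2|$, and scale so that $s=(1,-1-p,p)$. Then $-2<p\le0$, and \eqref{R3} becomes the linear system
\begin{align*}
(1-p)n_1^2-(2p+1)n_2^2&=p(1-p)(2p+1),\\
(p^2-5p+1)n_1^2+(7p^2+7p+1)n_2^2&=(p^2+p+1)(7p^2+p+1).
\end{align*}
Its determinant is $-(p+2)(5p^2-p-1)$, and Cramer's rule gives \eqref{R5}. On $(-2,0]$ we have $5p^3+12p^2+1>0$. So the second equation in \eqref{R5} has a solution $n_2^2>0$ exactly when $p<-1$ or $p>\frac{1-\sqrt{21}}{10}$. The determinant is then non-zero, and $n_1^2>0$ means $p>p_0$. We obtain R.2 for $p=0$, and R.5 otherwise.
\end{proof}

\begin{remark}\label{re:overlap}
The matrix $A$ is nilpotent in R.1 and R.2, of rank one and two respectively. It is invertible in R.4 and R.5, where $\det A$ equals
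\[
\tfrac14+n_2^2-\kappa^2>0\qquad\text{and}\qquad \frac{4p(p+1)(4p^2+p+1)}{5p^2-p-1}\neq0 .
\]
The extensions of $E(1,1)$, $\widetilde E(2)$ and $\mathcal H^3$ left out of Sections~\ref{s:E} and \ref{s:H} are groups $\R\ltimes\R^3$ with $\tr A=\det A=0$. Their non-flat critical metrics are therefore R.1, R.2 and the metric $(f,p)=(-1,0)$ of R.3 on $E(1,1)\times\R$. These are the families H.1, H.3 and E.1 in the numbering of \cite{BCGV}.
\end{remark}

\section{Homothety classes and Ricci solitons}\label{s:last}

We use three facts from the work of Gordon and Wilson \cite[Theorems 3.5, 4.3 and 5.2]{GW} on solvable metric Lie algebras in \emph{standard position}. A completely solvable algebra is in standard position. So is an algebra with no non-zero skew-symmetric derivation, since it equals its standard modification. Finally, if two simply connected groups in standard position are isometric, then their Lie algebras are isometrically isomorphic.

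All the listed algebras are in standard position. Indeed, E.5, H.2, H.4 and R.1--R.3 are completely solvable. In the other families, a skew-symmetric derivation takes values in the nilradical $\mathfrak n$. So it vanishes on $\mathfrak n^\perp$ and on $[\mathfrak n^\perp,\mathfrak n^\perp]$, and it commutes with $\ad_Z$ for $Z\in\mathfrak n^\perp$. For types E and H, it is an infinitesimal rotation of $\C$ fixing $(w,v)\neq0$. For type R, it is a multiple of $K$ commuting with $S$. In both cases it is zero.

\begin{proof}[Proof of Theorem~\ref{main}]
The classification follows from \cite{BB}, \S\ref{ss:groups} and Theorems~\ref{th:N}, \ref{th:E}, \ref{th:H} and \ref{th:R}.

By the facts above, homothetic members have the same metric Lie algebra up to scale. The nilradical separates the three types. For types E and H, the quantities $|k|$, $|w|$, $|v|$, together with $b$, $|\sigma|$ or with $|a|$, $|\gamma|$, $w/a$ (the last in H.6), are invariants up to scale. They determine the family and the parameters. The algebras R.1 and R.2 are nilpotent and not isomorphic. In R.3--R.7, $A$ is determined up to scale and orthogonal conjugation. These families are separated by whether $K=0$, whether $h=0$, and whether the axis of $K$ is an eigenvector of $S$. In each of them the normalization of $s$ leaves one representative.

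A symmetric space diffeomorphic to $\R^4$ is Euclidean or a product of Iwasawa groups with a Euclidean space, and so it is a completely solvable group. The non-Abelian algebras that arise correspond to the values excluded from E.5, H.4 and R.3. Hence no member is symmetric.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By \S\ref{ss:sym}, the symmetric spaces that are critical with zero energy are the products of an Einstein manifold and a Euclidean space, and these are solitons. For a non-flat algebraic soliton on a solvable group, take $\Omega=0$ and $c=\lambda$. Then $Q$ is a derivation, so $\Ric'=0$ and $\FF=0$ with $\ell=\varepsilon=0$. Since $\tau\neq0$, the metric is critical with zero energy. By \S\ref{ss:sol}, the same holds for every soliton.

The families with zero energy are H.2 and R.1--R.5. In H.2 the derivatives $a'$, $T'$, $\gamma'$, $v'$ vanish. In R.1--R.3 we have $A'=-\frac\ell2A$, with $\ell=8,2,0$ respectively. In each case $\Omega=0$ and the bracket is only rescaled by \eqref{flow}, so the metric is an algebraic soliton.

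Suppose that a member of R.4 or R.5 were a soliton. It would be isometric to an algebraic soliton on a completely solvable group. Being in standard position, it would itself be algebraic, so that $[A,P_1]=A'=\mu A$ for some $\mu$. Since $A$ is invertible, $3\mu=\tr(A^{-1}[A,P_1])=0$. Thus $A'=0$, which contradicts $P_2'=2|DS|^2\neq0$.
\end{proof}

\end{document}
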